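\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathrm{N}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{question}{Question}

\title{Curves of large genus close to the Weil bound over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a fixed genus $g$ the Weil bound is asymptotically sharp over large finite
fields. We ask how small a prime field can be while this is still the case.
If $g$ is the genus of a Fermat curve of prime degree, we find a prime
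$p\leq\exp(g^{1/2+o(1)})$ for which this curve has more than
$p+1+(2g-1/g)\sqrt{p}$ points over $\FF_p$. For arbitrary $g$ we find a prime
below the same bound and a curve of genus $g$ with at least
$p+1+(1-o(1))g\sqrt{p}$ points. The proofs are unconditional. They rest on a
theorem of Linnik type for Jacobi sums that is uniform in the cyclotomic field.
\end{abstract}

\section{Introduction}

Let $N_q(g)$ be the largest number of rational points on a smooth, projective,
geometrically irreducible curve of genus $g$ over $\FF_q$. The Weil bound
states that
\[
N_q(g)\leq q+1+2g\sqrt{q}.
\]
Serre \cite[Section~4.3]{serre} asked whether, for fixed $g$, the two sides
differ by a bounded amount. A weaker statement is known. Using the
equidistribution theorems of Katz and Sarnak \cite{ks}, Bergstr\"om, Howe,
Lorenzo Garc\'ia and Ritzenthaler \cite{bhlr} show that for fixed $g$ and
$\varepsilon>0$
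\begin{equation}
\label{eq:close}
N_q(g)>q+1+(2g-\varepsilon)\sqrt{q}
\end{equation}
as soon as $q$ is large enough. For square $q$ the Hermitian curves satisfy
\eqref{eq:close} with $q$ about $2g$. Nothing comparable is known for prime
fields, which leads to:

\begin{question}
How small can a prime $p$ be, in terms of $g$, if a curve of genus $g$ over
$\FF_p$ comes close to the Weil bound?
\end{question}

Ihara's bound \cite{ihara} shows that \eqref{eq:close} with
$\varepsilon\leq1$ forces $p\gg g$. In the other direction, the estimate
of~\cite{bhlr} that is uniform in $g\geq2$ is $N_q(g)\geq q+1+4\sqrt{q}-32$.
The random matrix model suggests that $p$ should be exponentially large in $g$,
even if we only ask for $p+cg\sqrt{p}$ points with $c>0$ fixed. Indeed, one
expects about $p^{3g-3}$ curves, whereas the proportion of matrices in
$\mathrm{USp}(2g)$ with trace below $-cg$ is exponentially small in $g^2$.

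We show that much smaller primes occur. Write $F_d$ for the Fermat curve
$X^d+Y^d=Z^d$.

\begin{theorem}
\label{thm:fermat}
There is an absolute constant $C$ with the following property. Let $d$ be an
odd prime, $g=\frac12(d-1)(d-2)$, $0<\varepsilon\leq1$ and
$\ell=d\log(d/\varepsilon)$. If $x\geq\exp(C\ell\log\ell)$, then there is a
prime $p\equiv1\bmod d$ with $x\leq p\leq x^3$ such that
\[
|F_d(\FF_p)|>p+1+(2g-\varepsilon)\sqrt{p}.
\]
In particular $N_p(g)>p+1+(2g-1/g)\sqrt{p}$ for a prime $p$ with
$\log p\ll\sqrt{g}\,(\log 2g)^2$.
\end{theorem}

Thus over infinitely many prime fields the Weil bound is attained up to
$o(\sqrt{p})$ by a curve of genus $\gg(\log p)^2/(\log\log p)^4$. At the cost
of a factor~$2$ the restriction on the genus can be removed:

\begin{theorem}
\label{thm:all}
For every $g\geq2$ there is a prime $p$ with $\log p\ll\sqrt{g}\,(\log g)^2$
such that
\[
N_p(g)\geq p+1+(1-o(1))g\sqrt{p},
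\]
where $o(1)$ tends to zero as $g\to\infty$.
\end{theorem}

These theorems answer the question only in part. They rule out the exponential
threshold, but they leave a wide gap above Ihara's bound. They concern specially
chosen primes, and they do not decide Serre's question.

The Frobenius eigenvalues of $F_d$ are about $d^2$ Jacobi sums, formed from only
$d-1$ Gauss sums. So about $d$ angular conditions on $p$ bring all of them close
to $-\sqrt{p}$. We make this precise in Section~\ref{sec:jacobi}. By Weil
\cite{weil52} the conditions are given by Hecke characters of infinite order.
Primes subject to such conditions in a \emph{fixed} number field go back to
Hecke \cite{hecke}; see Duke \cite{duke} and Coleman \cite{coleman} for
quantitative results, and \cite{mvw} for large values of the related Gauss sums
of $k$th powers. Theorems of Linnik type that are uniform in the field are due
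to Weiss \cite{weiss} and to Thorner and Zaman \cite{tz}, for characters of
\emph{finite} order. We need both features at once, and we prove a suitable
estimate in Section~\ref{sec:primes} by means of an identity of Gallagher
\cite{gallagher}. The two theorems follow in Sections~\ref{sec:fermat}
and~\ref{sec:all}.

Throughout, $d$ is an odd prime, $\zeta_d$ is a primitive $d$th root of unity
and $K=\QQ(\zeta_d)$. The letters $\ida$ and $\idp$ denote non-zero ideals and
prime ideals of $\ZZ[\zeta_d]$ that are \emph{prime to $d$}. We write $\N$ for
the norm, and $\Lambda$, $\mu$, $\tau$ for the von Mangoldt, M\"obius and
divisor functions on ideals. All implied constants are absolute; in particular
they do not depend on $d$.

\section{Jacobi sum characters}
\label{sec:jacobi}

In this section $g=\frac12(d-1)(d-2)$. Let $A$ be the set of the $2g$ pairs
$(a,b)$ of residues modulo $d$ with $a$, $b$ and $a+b$ non-zero. Let $\chi_\idp$
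be the $d$th power residue symbol modulo $\idp$. For $(a,b)\in A$ put
\[
J_{a,b}(\idp)=-\sum_{z\neq0,1}\chi_\idp^a(z)\chi_\idp^b(1-z),
\qquad
\psi_{a,b}(\idp)=\frac{J_{a,b}(\idp)}{\sqrt{\N\idp}},
\]
where $z$ runs through the residue field, and extend $\psi_{a,b}$
multiplicatively to all $\ida$. Then $|\psi_{a,b}|=1$ and
$\psi_{-a,-b}=\overline{\psi_{a,b}}$. Hence
\[
u(\ida)=-\frac{1}{2g}\sum_{(a,b)\in A}\psi_{a,b}(\ida)
\]
is real and lies in $[-1,1]$. If $\N\idp=p$ is a prime number, then
$p\equiv1\bmod d$, and by \cite{weil49} or \cite[Chapter~8]{ir}
\begin{equation}
\label{eq:count}
|F_d(\FF_p)|=p+1+2g\,u(\idp)\sqrt{p}.
\end{equation}

Let $\Psi_r$ be the set of functions that are products of at most $r$ of the
$\psi_{a,b}$, with repetitions allowed. It is closed under inversion, and the
union $\Psi$ of the $\Psi_r$ is a group. For each of the $\frac12(d-1)$ infinite
places $v$ of $K$ fix a corresponding complex embedding $\alpha\mapsto\alpha_v$.
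The properties of $\Psi$ that we need are:

\begin{proposition}
\label{prop:group}
\begin{enumerate}
\item If $\psi$ is a product of $j$ of the $\psi_{a,b}$, then $\psi$ is a Hecke
character modulo $d^2$, and
\[
\psi((\alpha))=\prod_v\left(\frac{\alpha_v}{|\alpha_v|}\right)^{m_v}
\qquad\text{for }\alpha\equiv1\bmod d^2,
\]
where the integers $m_v$ are determined by $\psi$ and satisfy $|m_v|\leq j$ and
$m_v\equiv j\bmod 2$.
\item The set $\Psi_r$ has at most $(3r+1)^{d-1}$ elements.
\item The group $\Psi$ has no element of order $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $j=1$ the first part is Weil's theorem \cite{weil52}, with all $m_v=\pm1$.
The general case follows by multiplication. The $m_v$ are unique because the
vectors $(\alpha_v/|\alpha_v|)_v$ with $\alpha\equiv1\bmod d^2$ are dense in the
torus.

For each $\idp$ fix a non-trivial additive character of the residue field, and
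let $\gamma_a(\idp)$ be the Gauss sum of $\chi_\idp^a$ divided by
$-\sqrt{\N\idp}$. As $d$ is odd we have $\chi_\idp(-1)=1$, so
\[
\psi_{a,b}(\idp)=\gamma_a(\idp)\gamma_b(\idp)\gamma_{-a-b}(\idp).
\]
An element of $\Psi_r$ is therefore given on prime ideals by
$\prod_{a=1}^{d-1}\gamma_a^{e_a}$, with exponents $0\leq e_a\leq3r$ that do not
depend on $\idp$. This proves the second part.

Suppose that $\psi$ is a product of $j$ generators and that $\psi^2=1$. Then all
$m_v$ vanish, so $j$ is even. Modulo $1-\zeta_d$ we have $\N\idp\equiv1$ and
$J_{a,b}(\idp)\equiv2-\N\idp\equiv1$. Since $\psi(\idp)\N\idp^{j/2}$ is a
product of such Jacobi sums and $\psi(\idp)=\pm1$, we get $\psi(\idp)=1$ for
every $\idp$.
\end{proof}

We shall detect values of $u$ close to $1$ with a high power of $\frac12(1+u)$.

\begin{lemma}
\label{lem:test}
Let $r\geq2$ be even. There are real numbers $f_\psi$ such that
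\[
\left(\frac{1+u}{2}\right)^r=\sum_{\psi\in\Psi_r}f_\psi\psi,
\qquad |f_\psi|\leq f_1,\qquad f_1\geq(2r)^{-d}.
\]
\end{lemma}

\begin{proof}
Expand $\bigl(\frac12(1+u)\bigr)^{r/2}=\sum h_\psi\psi$ in the group ring
$\RR[\Psi]$. The support lies in $\Psi_{r/2}$, and $h_{\bar\psi}=h_\psi$. A term
of the expansion that involves $j$ generators has sign $(-1)^j$. By
Proposition~\ref{prop:group} the parity of $j$ depends only on the resulting
character. So no cancellation occurs, and $\sum|h_\psi|=1$.

Squaring gives $f_\psi=\sum_\phi h_\phi h_{\phi\psi}$. Two applications of the
Cauchy--Schwarz inequality yield $|f_\psi|\leq f_1$ and
\[
f_1=\sum_\phi h_\phi^2\geq|\Psi_{r/2}|^{-1}
\geq\left(\tfrac32r+1\right)^{-d}\geq(2r)^{-d}.
\qedhere
\]
\end{proof}

\section{Sums over prime ideals}
\label{sec:primes}

Fix an integer $r\geq d$ and put
\[
\LL=d\log r.
\]
Then $\LL>3$ and $|\Psi_r|\leq e^{3\LL}$. Let $\delta_\psi$ be $1$ if $\psi=1$
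and $0$ otherwise. For a parameter $U\geq1$ define
\[
w(\xi)=\frac{1}{\sqrt{4\pi U}}\exp\left(-\frac{(\xi-U)^2}{4U}\right),
\qquad
P(\psi)=\sum_\ida\frac{\Lambda(\ida)\psi(\ida)}{\N\ida}\,w(\log\N\ida).
\]
The aim of this section is:

\begin{proposition}
\label{prop:linnik}
There is an absolute constant $C_0$ such that for $U\geq C_0\LL\log\LL$
\[
\sum_{\psi\in\Psi_r}|P(\psi)-\delta_\psi|\leq\frac12.
\]
\end{proposition}

A zero-free region, applied to one character at a time, would require
$U\gg\LL^2$. That is larger than the genus of $F_d$, so we have to combine the
zero-free region with an estimate on average.

\subsection{Individual $L$-functions}

Write $s=\sigma+it$ and $L(s,\psi)=\sum_\ida\psi(\ida)\N\ida^{-s}$. Let
$L^*(s,\psi)$ be the $L$-function of the associated primitive character, of
conductor $\mathfrak{f}$. Then $L(s,\psi)=(1-\theta d^{-s})L^*(s,\psi)$ with
$|\theta|\leq1$. Put $D_\psi=d^{d-2}\N\mathfrak{f}$, so that
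$D_\psi\leq d^{3d}$. By Hecke \cite{hecke}, see also
\cite[Section~5.10]{ik}, the function
\[
\Xi(s,\psi)=\bigl(s(s-1)\bigr)^{\delta_\psi}D_\psi^{s/2}L^*(s,\psi)
\prod_v(2\pi)^{-s}\,\Gamma\left(s+\tfrac12|m_v|\right)
\]
is entire of order one, its zeros lie in $0\leq\sigma\leq1$, and
$|\Xi(s,\psi)|=|\Xi(1-s,\bar\psi)|$. The arguments for the next two lemmas are
classical. We include them because the dependence on the degree of $K$ matters.

\begin{lemma}
\label{lem:growth}
If $\psi\in\Psi_{2r}$ and $-1\leq\sigma\leq2$, then
\[
\bigl|(s-1)^{\delta_\psi}L(s,\psi)\bigr|\leq e^{O(\LL)}|s+2|^{2d}.
\]
\end{lemma}

\begin{proof}
On $\sigma=2$ both $|L|$ and $|L^*|$ are at most $\zeta(2)^d$. On $\sigma=-1$
use the functional equation. With $\kappa=\frac12|m_v|\leq r$, the gamma factors
at $v$ contribute
\[
\left|\frac{\Gamma(2+\kappa-it)}{\Gamma(-1+\kappa+it)}\right|
=\prod_{k=-1}^{1}|\kappa+k+it|\leq(r+1)^3|s+2|^3.
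\]
There are $\frac12(d-1)$ places and $\frac32(d-1)+1\leq2d$, so the bound holds
on this line as well. Now apply the Phragm\'en--Lindel\"of principle to
$(s-1)^{\delta_\psi}L(s,\psi)(s+2)^{-2d}$.
\end{proof}

\begin{lemma}
\label{lem:zerofree}
There is an absolute constant $0<c\leq1$ such that for $\psi\in\Psi_r$ the
function $L(s,\psi)$ has no zero in the rectangle $1-c/\LL\leq\sigma\leq2$,
$|t|\leq1$. In this rectangle
\[
\frac{L'}{L}(s,\psi)+\frac{\delta_\psi}{s-1}\ll\LL^2.
\]
\end{lemma}

\begin{proof}
Let $\psi\in\Psi_{2r}$, and let $\rho=\beta+i\gamma$ run through the zeros of
$\Xi(s,\psi)$. For $\frac12\leq\sigma\leq2$ and $|t|\leq4$ the logarithmic
derivatives of $D_\psi^{s/2}$, of the gamma factors and of $1-\theta d^{-s}$ add
up to $O(\LL)$. So the Hadamard factorization \cite[Theorem~5.6]{ik} gives
\begin{equation}
\label{eq:hadamard}
\re\frac{L'}{L}(s,\psi)
=\sum_\rho\re\frac{1}{s-\rho}-\re\frac{\delta_\psi}{s-1}+O(\LL).
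\end{equation}
At $s=2$ the left-hand side is $O(d)$, whence
$\sum_\rho(1+\gamma^2)^{-1}\ll\LL$. Subtracting the partial fraction expansions
of $\Xi'/\Xi$ at $s$ and at $2$, we obtain for $\frac12\leq\sigma\leq2$ and
$|t|\leq1$
\[
\frac{L'}{L}(s,\psi)+\frac{\delta_\psi}{s-1}
=\sum_{|\gamma|\leq2}\frac{1}{s-\rho}+O(\LL),
\]
and the sum has $O(\LL)$ terms. It remains to show that $1-\beta\gg1/\LL$ when
$\psi\in\Psi_r$ and $|\gamma|\leq2$.

If $\psi\neq1$, then $\psi^2\neq1$ by Proposition~\ref{prop:group}. For
$1<\sigma\leq2$ insert \eqref{eq:hadamard} into the inequality
\[
-3\frac{L'}{L}(\sigma,1)-4\re\frac{L'}{L}(\sigma+i\gamma,\psi)
-\re\frac{L'}{L}(\sigma+2i\gamma,\psi^2)\geq0.
\]
This gives $4/(\sigma-\beta)\leq3/(\sigma-1)+O(\LL)$. The claim follows on
taking $\sigma-1$ to be a small constant multiple of $1/\LL$.

If $\psi=1$, then $L(s,\psi)$ is the product of the Dirichlet $L$-functions
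modulo $d$. Their zeros with $|\gamma|\leq2$, including a possible exceptional
zero, satisfy $1-\beta\gg d^{-1/2}(\log d)^{-2}$ by
\cite[Chapter~14]{davenport}. This suffices because $\LL>d$.
\end{proof}

\subsection{An estimate on average}

In a general field of degree $d-1$ the next quantity could be exponentially
large in $d$. In the cyclotomic field it is not.

\begin{lemma}
\label{lem:zeta}
The number $Z=\sum_\ida\N\ida^{-1-1/\LL}$ satisfies $Z\leq\LL^{O(1)}$.
\end{lemma}

\begin{proof}
Put $\sigma=1+1/\LL$. The factorization into Dirichlet $L$-functions gives
\[
\log Z=(d-1)\sum_{p^j\equiv1\bmod d}\frac{1}{jp^{j\sigma}}.
\]
The terms with $p^j\leq d^2$ contribute at most $1+\log d$. Those with $j\geq2$
and $p^j>d^2$ contribute $O(1)$, as there are $O(\sqrt{\xi})$ perfect powers up
to $\xi$. By the Brun--Titchmarsh inequality \cite{mv}, for $\xi\geq d^2$ there
are at most $4\xi/((d-1)\log\xi)$ primes $p\leq\xi$ with $p\equiv1\bmod d$. So
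by partial summation the remaining terms contribute
\[
\ll\int_{d^2}^\infty\frac{\mathrm{d}\xi}{\xi^\sigma\log\xi}\ll\log\LL.
\qedhere
\]
\end{proof}

Let $y=e^{B\LL}$, where $B\geq1$ is an absolute constant chosen in the next
proof, and put
\[
M(s,\psi)=\sum_{\N\ida\leq y}\mu(\ida)\psi(\ida)\N\ida^{-s}.
\]
The sum has at most $y^2\zeta(2)^d$ terms, so
\begin{equation}
\label{eq:mollifier}
|M(s,\psi)|\leq y^2\zeta(2)^d\qquad\text{for }\sigma\geq0.
\end{equation}

\begin{lemma}
\label{lem:mean}
For a suitable $B$ and all $s$ with $\sigma=1-c/\LL$ and $|t|\leq1$,
\[
\sum_{\psi\in\Psi_r,\ \psi\neq1}|1-L(s,\psi)M(s,\psi)|^2\leq\LL^{O(1)}.
\]
\end{lemma}

\begin{proof}
Put $Y=y^6$ and
\[
\omega(\ida)=\frac{e^{-\N\ida/Y}-e^{-\N\ida/y}}{\N\ida}>0.
\]
For a non-trivial $\phi\in\Psi_{2r}$ we have
\[
\sum_\ida\phi(\ida)\omega(\ida)
=\frac{1}{2\pi i}\int_{\re z=1}L(1+z,\phi)\Gamma(z)(Y^z-y^z)\,\mathrm{d}z.
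\]
The integrand is regular at $z=0$, and we move the path to $\re z=-\frac12$.
There the integral of $(4+|z|)^{2d}|\Gamma(z)|$ is at most $e^{O(d\log d)}$. So
Lemma~\ref{lem:growth} gives
\begin{equation}
\label{eq:offdiag}
\Bigl|\sum_\ida\phi(\ida)\omega(\ida)\Bigr|\leq e^{O(\LL)}y^{-1/2}.
\end{equation}

In its half-plane of absolute convergence $LM-1$ is a Dirichlet series with
coefficients $\lambda(\ida)\psi(\ida)$. Here $\lambda$ does not depend on
$\psi$, vanishes for $\N\ida\leq y$, and satisfies $|\lambda|\leq\tau$. Put
$b(\ida)=\lambda(\ida)\N\ida^{-s}e^{-\N\ida/Y}$. For $\psi\neq1$ apply the same
shift to the integral of $(LM-1)(s+z,\psi)\Gamma(z)Y^z$. We now pass a pole at
$z=0$, and with \eqref{eq:mollifier} we find
\begin{equation}
\label{eq:approx}
\Bigl|L(s,\psi)M(s,\psi)-1-\sum_\ida b(\ida)\psi(\ida)\Bigr|
\leq e^{O(\LL)}y^2Y^{-1/2}=e^{O(\LL)}y^{-1}.
\end{equation}
The implied constants so far do not involve $B$. Fix $B$ so large that the
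right-hand sides of \eqref{eq:offdiag} and \eqref{eq:approx} are at most
$e^{-3\LL}$, and hence at most $|\Psi_r|^{-1}$.

Bombieri's inequality \cite{bombieri} states that for vectors
$\mathbf{b},\mathbf{e}_1,\ldots,\mathbf{e}_n$ in a Hilbert space
\[
\sum_i|\langle\mathbf{b},\mathbf{e}_i\rangle|^2
\leq\|\mathbf{b}\|^2\max_i\sum_j|\langle\mathbf{e}_i,\mathbf{e}_j\rangle|.
\]
Apply it to $b\omega^{-1/2}$ and the vectors $\bar\psi\omega^{1/2}$. In view of
\eqref{eq:offdiag} it yields
\[
\sum_{\psi\in\Psi_r}\Bigl|\sum_\ida b(\ida)\psi(\ida)\Bigr|^2
\leq\Bigl(1+\sum_\ida\omega(\ida)\Bigr)
\sum_\ida\frac{|b(\ida)|^2}{\omega(\ida)}.
\]
We bound both factors using $e^{-\xi}\leq\xi^{-\eta}$, which holds for $\xi>0$
and $0\leq\eta\leq1$. The choice $\eta=1/\LL$ gives
$\sum\omega(\ida)\leq e^{6B}Z$. If $\N\ida>y$, then
$3\omega(\ida)\geq\N\ida^{-1}e^{-\N\ida/Y}$. So the choice $\eta=3/\LL$ gives
\[
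\sum_\ida\frac{|b(\ida)|^2}{\omega(\ida)}
\leq3\sum_\ida\frac{\tau(\ida)^2e^{-\N\ida/Y}}{\N\ida^{1-2/\LL}}
\leq3e^{18B}\sum_\ida\frac{\tau(\ida)^2}{\N\ida^{1+1/\LL}}
\leq3e^{18B}Z^4.
\]
Lemma~\ref{lem:zeta} and \eqref{eq:approx} complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linnik}]
We have $\int w(\xi)e^{(s-1)\xi}\,\mathrm{d}\xi=W(s)$, where
\[
W(s)=e^{Us(s-1)},\qquad |W(s)|=e^{U(\sigma(\sigma-1)-t^2)}.
\]
By Mellin inversion
\[
P(\psi)=-\frac{1}{2\pi i}\int_{\sigma=5/4}\frac{L'}{L}(s,\psi)W(s)\,\mathrm{d}s.
\]
Let $\mathcal{C}$ be the path made up of the segment $\sigma=1-c/\LL$,
$|t|\leq1$, the two rays $\sigma=\frac54$, $|t|\geq1$, and the two horizontal
segments joining them. On the vertical segment $|W(s)|\leq e^{-cU/(2\LL)}$. On
the rest of $\mathcal{C}$ we have $|t|\geq1$ and $|W(s)|\leq e^{-Ut^2/2}$.
Moreover $L'/L\ll\LL^2$ on all of $\mathcal{C}$, by Lemma~\ref{lem:zerofree} and
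the trivial bound $O(d)$ on the rays.

For $\psi=1$ move the path to $\mathcal{C}$. The pole at $s=1$ contributes $1$,
so that
\[
P(1)-1\ll\LL^2e^{-cU/(2\LL)}.
\]

For $\psi\neq1$ use Gallagher's identity
\[
\frac{L'}{L}=\frac{L'}{L}(1-LM)^2+L'M(2-LM).
\]
The second term is entire, and we integrate it along $\sigma=\frac12$. There it
is at most $e^{O(\LL)}|s+2|^{4d}$ in absolute value, by Lemma~\ref{lem:growth},
Cauchy's estimate for $L'$ and \eqref{eq:mollifier}. It therefore contributes at
most $e^{O(\LL)-U/4}$ to $|P(\psi)|$.

We integrate the first term along $\mathcal{C}$. On the rays
$|L|\leq\zeta(5/4)^d$, and on the horizontal segments Lemma~\ref{lem:growth}
applies. Thus $|1-LM|\leq e^{O(\LL)}$ on these parts, which contribute at most
$e^{O(\LL)-U/2}$. On the vertical segment we sum over $\psi$ under the integral
sign and use Lemma~\ref{lem:mean}. Since $|\Psi_r|\leq e^{3\LL}$, altogether
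\[
\sum_{\psi\in\Psi_r}|P(\psi)-\delta_\psi|
\leq\LL^{O(1)}e^{-cU/(2\LL)}+e^{O(\LL)-U/4}.
\]
This is at most $\frac12$ if $U\geq C_0\LL\log\LL$ with $C_0$ large enough.
\end{proof}

\section{Fermat curves with many points}
\label{sec:fermat}

We now combine the test function of Section~\ref{sec:jacobi} with the estimate
just proved.

\begin{proof}[Proof of Theorem~\ref{thm:fermat}]
Let $r$ be the least even integer greater than $36d^6/\varepsilon^2$, and let
$U=2\log x$. Then $\LL=d\log r\ll\ell$. By taking $C$ large we can therefore
make $U/(\LL\log\LL)$ exceed any given absolute constant. Consider
\[
S=\sum_\ida\frac{\Lambda(\ida)}{\N\ida}\,w(\log\N\ida)
\left(\frac{1+u(\ida)}{2}\right)^r.
\]
Lemma~\ref{lem:test} and Proposition~\ref{prop:linnik} give
\[
S=\sum_{\psi\in\Psi_r}f_\psi P(\psi)
\geq f_1-f_1\sum_{\psi\in\Psi_r}|P(\psi)-\delta_\psi|
\geq\tfrac12(2r)^{-d}.
\]

The last factor in each term of $S$ lies in $[0,1]$, and the sum of
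$\Lambda(\ida)$ over the ideals of norm $m$ is at most $d\log m$. If $m$ lies
outside $[x,x^3]$, then $|\log m-U|>\frac12U$, and so
$w(\log m)\leq e^{-|\log m-U|/8}$. These norms contribute $O(dUe^{-U/16})$ to
$S$. The norms $m\geq x$ that are proper prime powers contribute
$O(dUe^{-U/4})$. For large $C$ the two contributions together are at most
$\frac14(2r)^{-d}$.

The remaining terms belong to prime ideals whose norm is a prime number in
$[x,x^3]$. As $P(1)\leq\frac32$, one of these ideals $\idp$ satisfies
\[
\left(\frac{1+u(\idp)}{2}\right)^r\geq\tfrac16(2r)^{-d}\geq e^{-3\LL}.
\]
Hence $1-u(\idp)\leq6\LL/r$, and
\[
2g\bigl(1-u(\idp)\bigr)\leq\frac{6d^3\log r}{r}
\leq\frac{6d^3}{\sqrt{r}}<\varepsilon.
\]
By \eqref{eq:count} the prime $p=\N\idp$ has the required property. For the last
assertion take $\varepsilon=1/g$ and $x=\exp(C\ell\log\ell)$. Then
$\ell\ll d\log d$, so $\log p\ll d(\log d)^2$.
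\end{proof}

\section{Curves of arbitrary genus}
\label{sec:all}

To fill the gaps between the genera of Fermat curves we pass to a double cover
and keep the better of its two quadratic twists, as in \cite{ehkpwz}. The points
at infinity of $F_d$ allow us to prescribe any positive even number of branch
points in the range we need.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $d$ be the largest prime with $(d-1)(d-2)\leq g$. Then $d\geq3$. Write
$g_0=\frac12(d-1)(d-2)$. Bertrand's postulate gives $g<4d^2$, and the prime
number theorem gives $2g_0=(1-o(1))g$. By Theorem~\ref{thm:fermat} with
$\varepsilon=1$ there is a prime $p\equiv1\bmod d$ with $p>9d$ and
$\log p\ll\sqrt{g}\,(\log g)^2$ such that
\[
|F_d(\FF_p)|>p+1+(2g_0-1)\sqrt{p}.
\]
It suffices to find a curve of genus $g$ over $\FF_p$ with at least as many
points as $F_d$.

Put $j=g-2g_0+1\geq1$, and write $2j=kd+n$ with $0\leq n<d$. Then $k\leq8d$. Let
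$H$ be a line section of $F_d$. The $d$ points $P_1,\ldots,P_d$ with $Z=0$ are
rational over $\FF_p$. The tangent at $P_i$ meets the curve only there, so
$dP_i\sim H$. Choose distinct $c_1,\ldots,c_k\in\FF_p$ with $c_i^d\neq1$, and let
$D_i$ be the divisor cut out by $X=c_iZ$. The divisor
\[
R=D_1+\cdots+D_k+P_1+\cdots+P_n
\]
is reduced and has degree $2j$. We have $R\sim2jP_1+T$, where
$T=\sum_{i\leq n}(P_i-P_1)$ satisfies $dT\sim0$. Since $d$ is odd,
\[
R\sim2D\qquad\text{with}\qquad D=jP_1+\tfrac12(d+1)T.
\]
All these equivalences hold over $\FF_p$. So there is a function
$f\in\FF_p(F_d)$ with divisor $R-2D$.

Let $\nu\in\FF_p^*$ be a non-square, and consider the smooth double covers of
$F_d$ given by $z^2=f$ and $z^2=\nu f$. Both are ramified exactly over $R$.
Hence they are geometrically irreducible, and by the Riemann--Hurwitz formula
they have genus $2g_0-1+j=g$. Above each rational point of $F_d$ the two covers
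together have exactly two rational points. One of them therefore has at least
$|F_d(\FF_p)|$ points.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bhlr}
J.~Bergstr\"om, E.~W. Howe, E.~Lorenzo Garc\'ia and C.~Ritzenthaler.
Lower bounds on the maximal number of rational points on curves over finite
fields. \emph{Math. Proc. Cambridge Philos. Soc.} 176 (2024), 213--238.

\bibitem{bombieri}
E.~Bombieri. A note on the large sieve. \emph{Acta Arith.} 18 (1971), 401--404.

\bibitem{coleman}
M.~D. Coleman. The distribution of points at which norm-forms are prime.
\emph{J. Number Theory} 41 (1992), 359--378.

\bibitem{davenport}
H.~Davenport. \emph{Multiplicative Number Theory}. Third edition, Springer,
2000.

\bibitem{duke}
W.~Duke. Some problems in multidimensional analytic number theory.
\emph{Acta Arith.} 52 (1989), 203--228.

\bibitem{ehkpwz}
N.~D. Elkies, E.~W. Howe, A.~Kresch, B.~Poonen, J.~L. Wetherell and M.~E. Zieve.
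Curves of every genus with many points, II: Asymptotically good families.
\emph{Duke Math. J.} 122 (2004), 399--422.

\bibitem{gallagher}
P.~X. Gallagher. Bombieri's mean value theorem. \emph{Mathematika} 15 (1968),
1--6.

\bibitem{hecke}
E.~Hecke. Eine neue Art von Zetafunktionen und ihre Beziehungen zur Verteilung
der Primzahlen, II. \emph{Math. Z.} 6 (1920), 11--51.

\bibitem{ihara}
Y.~Ihara. Some remarks on the number of rational points of algebraic curves over
finite fields. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 28 (1981),
721--724.

\bibitem{ir}
K.~Ireland and M.~Rosen. \emph{A Classical Introduction to Modern Number
Theory}. Second edition, Springer, 1990.

\bibitem{ik}
H.~Iwaniec and E.~Kowalski. \emph{Analytic Number Theory}. American
Mathematical Society, 2004.

\bibitem{ks}
N.~M. Katz and P.~Sarnak. \emph{Random Matrices, Frobenius Eigenvalues, and
Monodromy}. American Mathematical Society, 1999.

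\bibitem{mv}
H.~L. Montgomery and R.~C. Vaughan. The large sieve. \emph{Mathematika} 20
(1973), 119--134.

\bibitem{mvw}
H.~L. Montgomery, R.~C. Vaughan and T.~D. Wooley. Some remarks on Gauss sums
associated with $k$th powers. \emph{Math. Proc. Cambridge Philos. Soc.} 118
(1995), 21--33.

\bibitem{serre}
J.-P. Serre. \emph{Rational Points on Curves over Finite Fields}. Documents
Math\'ematiques 18, Soci\'et\'e Math\'ematique de France, 2020.

\bibitem{tz}
J.~Thorner and A.~Zaman. An explicit bound for the least prime ideal in the
Chebotarev density theorem. \emph{Algebra Number Theory} 11 (2017), 1135--1197.

\bibitem{weil49}
A.~Weil. Numbers of solutions of equations in finite fields.
\emph{Bull. Amer. Math. Soc.} 55 (1949), 497--508.

\bibitem{weil52}
A.~Weil. Jacobi sums as ``Gr\"ossencharaktere''.
\emph{Trans. Amer. Math. Soc.} 73 (1952), 487--495.

\bibitem{weiss}
A.~Weiss. The least prime ideal. \emph{J. Reine Angew. Math.} 338 (1983),
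56--94.

\end{thebibliography}

\end{document}
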